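\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}
 \newtheorem{cor}{Corollary}
 \newtheorem{lem}{Lemma}
\theoremstyle{remark}
 \newtheorem{rem}{Remark}
\allowdisplaybreaks
\newcommand{\N}{\mathbb N}
\newcommand{\FS}{F({\mathcal S})}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator*{\wlim}{weak-lim}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title[Left Reversible Semigroups of Nonexpansive Mappings]
{Common Fixed Points of Left Reversible Semigroups of Nonexpansive Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonexpansive semigroup, Common fixed point,
 Left reversible semigroup, Szlenk index, Property WORTH}
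\subjclass[2020]{Primary 47H20, Secondary 47H10, 46B20}

\begin{abstract}
We show that if a left reversible semigroup of nonexpansive mappings
 on a weakly compact convex subset of a Banach space $E$
 has no common fixed point,
 then some single nonexpansive mapping on a weakly compact convex subset
 of $L_p([0,1];E)$ has no fixed point.
We use this mapping to prove common fixed point theorems
 in spaces of Szlenk index at most $\omega$,
 in spaces with property WORTH,
 and in spaces satisfying the condition of Dom\'{\i}nguez Benavides.
The first two theorems appear to be new even for one mapping,
 and the second answers a question of Sims.
We also construct nonexpansive retractions.
Normal structure, weak continuity and amenability are not required.
\end{abstract}
\maketitle

\section{Introduction}
\label{SC:introduction}

All Banach spaces below are real, and all convex sets are nonempty.
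A self-mapping $T$ of a subset $C$ of a Banach space $E$ is
 {\it nonexpansive} when it increases no distance.
The space $E$ has the {\it weak fixed point property}
 when such a mapping has a fixed point
 whenever $C$ is weakly compact and convex.
Spaces with normal structure have this property \cite{Kirk},
 while $L_1[0,1]$ does not \cite{Alspach}.
Many spaces without normal structure also have it:
 $c_0$ \cite{Maurey},
 spaces with a $1$-unconditional basis \cite{Lin},
 weakly orthogonal lattices \cite{Sims88},
 and the spaces considered in \cite{DB,GF}.
Recent preprints add all reflexive spaces \cite{OpenAI}
 and all spaces isomorphic to subspaces of $c_0$ \cite{Barroso}.

A {\it semitopological semigroup} is a semigroup $S$
 with a Hausdorff topology in which multiplication is separately continuous;
 the discrete topology is allowed.
It is {\it left reversible} if any two closed right ideals meet.
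Commutative semigroups, groups and discrete left amenable semigroups
 are examples.
By a {\it nonexpansive semigroup} on $C$ we mean a family
 ${\mathcal S} = \{ T(t) : t \in S \}$ of self-mappings of $C$ such that
 \begin{enumerate}
 \renewcommand{\labelenumi}{(sg \arabic{enumi})}
 \item every $T(t)$ is nonexpansive;
 \item $T(st) = T(s) \circ T(t)$ whenever $s,t \in S$;
 \item every orbit mapping $t \mapsto T(t)x$ is norm continuous.
 \end{enumerate}
The set of its common fixed points is written $\FS$.
The commutative case is covered by the following classical result.

\begin{thm}[Bruck \cite{Bruck74}]
\label{THM:Bruck}
If $E$ has the weak fixed point property,
 $C \subset E$ is weakly compact and convex, and $S$ is commutative,
 then $\FS$ is nonempty and is a nonexpansive retract of $C$.
\end{thm}

Bruck \cite[Remark 3]{Bruck74} asked
 whether left reversibility can replace commutativity;
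 see also the survey \cite{Lau}.
Lim \cite{Lim} gave an affirmative answer under normal structure,
 and Borzdy\'nski \cite{Borz} recently gave one
 for elementary amenable groups.
The difficulty is that the classical theorems without normal structure
 rest on approximate fixed point sequences
 and on the Goebel--Karlovitz lemma \cite{Goebel,Karlovitz}.
For a general semigroup we have no such sequence at hand.

One way around this is to replace the semigroup by one mapping.
Suzuki \cite{Suzuki} did so for commutative semigroups
 in spaces with the Opial property:
 there $\FS$ is the fixed point set of the mapping $T_\mu$
 obtained by averaging with an invariant mean $\mu$.
We give a reduction to one mapping which works
 for every left reversible semigroup and in every Banach space.
The new mapping acts on $C$-valued functions.
We prove a Goebel--Karlovitz lemma for it,
 and return to $E$ by evaluating the functions at a suitable point.
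This leads to our main theorem;
 the conditions in it are defined in Section \ref{SC:preliminaries}.

\begin{thm}
\label{THM:main}
Let $S$ be a left reversible semitopological semigroup,
 acting as a nonexpansive semigroup
 on a weakly compact convex subset $C$ of a Banach space $E$.
Each of the following conditions implies that
 $\FS$ is nonempty and is a nonexpansive retract of $C$:
\begin{enumerate}
\item $L_p([0,1];E)$ has the weak fixed point property
 for some $p \in (1,\infty)$;
\item $\Sz(E) \leq \omega$;
\item $E$ has property WORTH or, more generally, $\kappa(E) \leq 5/4$;
\item $R(\alpha,E) < 1+\alpha$ for some $\alpha > 0$.
\end{enumerate}
\end{thm}

Part (i) answers Bruck's question for all spaces of the form $L_p([0,1];E)$.
Parts (ii)--(iv) carry the results quoted above from
 \cite{Barroso,DB,GF,Lin,Maurey,Sims88}
 over to all left reversible semigroups.
To our knowledge, (ii) and (iii) are new even for one mapping.
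Condition (ii) is invariant under renorming.
Part (iii) answers the question of Sims \cite{Sims88,Sims94}
 whether WORTH implies the weak fixed point property;
 the reflexive case is due to Fetter and Gamboa de Buen \cite{FG}.
We do not settle Bruck's question for arbitrary Banach spaces;
 see Remark \ref{REM:open}.

\section{Preliminaries}
\label{SC:preliminaries}

We write $\N = \{1,2,\dots\}$, and $B_{E^\ast}$ for the unit ball of
 the dual $E^\ast$.
The weak topology is metrizable on every separable weakly compact set.
An {\it array} is a family indexed by $n = (n_1,\dots,n_N) \in \N^N$.
Given free ultrafilters $\cU_1,\dots,\cU_N$ on $\N$, we put
 $$ \Lim a_n = \lim_{n_1 \to \cU_1} \cdots \lim_{n_N \to \cU_N} a_n . $$
This is the limit along the product ultrafilter on $\N^N$,
 and ``for almost all $n$'' refers to that ultrafilter.

For a weak$^\ast$ compact set $L \subset E^\ast$ and $\varepsilon > 0$,
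 let $s_\varepsilon(L)$ consist of those $f \in L$ for which
 $\diam (L \cap U) > \varepsilon$
 for every weak$^\ast$ neighborhood $U$ of $f$.
This set is again weak$^\ast$ compact.
The {\it Szlenk index} satisfies $\Sz(E) \leq \omega$ if
 for every $\varepsilon > 0$
 some finite iterate $s_\varepsilon^j(B_{E^\ast})$ is empty.
This holds when $E$ has an equivalent asymptotically uniformly smooth norm,
 and it passes to subspaces and to isomorphic spaces; see \cite{Lancien}.

Let $\kappa(E)$ be the least $\kappa \geq 1$ such that
 $$ \limsup_{n \to \infty} \| x + x_n \|
 \leq \kappa \limsup_{n \to \infty} \| x - x_n \| $$
 for all $x \in E$ and all weakly null sequences $\{ x_n \}$.
This coefficient comes from \cite{JL} and is usually written $\mu(E)$.
Property {\it WORTH} means that $\kappa(E) = 1$.
Spaces with a $1$-unconditional basis
 and weakly orthogonal lattices have WORTH.

Following \cite{DB},
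 $R(\alpha,E)$ is the supremum of $\liminf_n \| x + x_n \|$
 over all $x$ with $\| x \| \leq \alpha$
 and all weakly null sequences $\{ x_n \}$ in the unit ball
 with $\limsup_m \limsup_n \| x_m - x_n \| \leq 1$.
It is a $1$-Lipschitz function of $\alpha$.

We use two results from measure theory.
Let $(\Omega,\Sigma,\lambda)$ be a probability space.

First, if $D \subset E$ is weakly compact and convex,
 then the set $\cD$ of classes of strongly measurable functions
 $\Omega \to D$ is weakly compact in $L_1(\Omega;E)$ \cite{Diestel}.
It is also weakly compact in $L_p(\Omega;E)$ for $1 < p < \infty$.
Indeed, these norms all induce the same topology on $\cD$,
 and by \v{S}mulian's theorem
 a closed convex set is weakly compact exactly when
 every decreasing sequence of its closed convex subsets has a common point.

Second, let $Z$ be a compact metric space
 and let $\phi_j \colon \Omega \to Z$ be measurable for $j \in \N$.
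The compactness theorem for Young measures \cite{Valadier} provides
 a subsequence $\{ \phi_{j_i} \}$ and
 a probability measure $\Lambda$ on $\Omega \times Z$
 with first marginal $\lambda$ such that
 \begin{equation}
 \label{EQ:Young}
 \lim_{i \to \infty} \int h \big( \xi, \phi_{j_i}(\xi) \big) \, d\lambda(\xi)
 = \int h \, d\Lambda
 \end{equation}
 for every bounded function $h$
 which is measurable in the first variable and continuous in the second.

The next two lemmas are needed in
 Sections \ref{SC:arrays} and \ref{SC:fixed}.

\begin{lem}
\label{LEM:selection}
Let $\Omega_0 \in \Sigma$ have measure one, and
 let $g_n \colon \Omega \to [0,1]$, $n \in \N^N$, be measurable functions with
 $$ \limsup_{n_1 \to \infty} \cdots \limsup_{n_N \to \infty}
 \int g_n \, d\lambda = 0 . $$
Then $\Lim g_n(\xi) = 0$ for some $\xi \in \Omega_0$
 and some free ultrafilters $\cU_1,\dots,\cU_N$.
\end{lem}

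\begin{proof}
We use induction on $N$, for all probability spaces at once.
If $N = 1$, Fatou's lemma gives $\liminf_n g_n = 0$ almost everywhere,
 which suffices.

Let $N > 1$.
Choose a metric $\varrho$ for the compact space $Z = [0,1]^{\N^{N-1}}$, put
 $\phi_j(\xi) = \big( g_{m,j}(\xi) \big)_{m \in \N^{N-1}}$,
 and take $\Lambda$ as in \eqref{EQ:Young}.
Applying \eqref{EQ:Young} to
 $h_k(\xi,\zeta) = \inf_{j \geq k} \varrho \big( \zeta, \phi_j(\xi) \big)$
 gives $\int h_k \, d\Lambda = 0$ for every $k$.
Hence the set $\Omega_1$ of pairs $(\xi,\zeta)$ such that
 $\xi \in \Omega_0$ and $\zeta$ is a cluster point of $\{ \phi_j(\xi) \}$
 has $\Lambda$-measure one.
Applying \eqref{EQ:Young} to the coordinate $\zeta_m$ gives
 $$ \int \zeta_m \, d\Lambda
 \leq \limsup_{j \to \infty} \int g_{m,j} \, d\lambda . $$
By the induction hypothesis on $(\Omega \times Z, \Lambda)$,
 there are $(\xi,\zeta) \in \Omega_1$ and $\cU_1,\dots,\cU_{N-1}$
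 with $\Lim \zeta_m = 0$.
It remains to choose a free ultrafilter $\cU_N$
 along which $\phi_j(\xi)$ converges to $\zeta$.
\end{proof}

\begin{lem}
\label{LEM:signs}
Put $\kappa = \kappa(E)$ and let $\cU, \cU'$ be free ultrafilters on $\N$.
Let $x \in E$, and
 let $y_m$ and $z_{m,n}$ lie in a separable weakly compact subset of $E$.
Suppose that $y_m \to 0$ weakly along $\cU$ and that,
 for each $m$, $z_{m,n} \to 0$ weakly along $\cU'$.
Write $[\,\cdot\,] = \lim_{m \to \cU} \lim_{n \to \cU'} \| \cdot \|$
 and $\gamma = [x+y+z]$.
Then
 $$ [x+y-z] \leq \kappa \gamma, \quad
 [x+y] \leq \gamma, \quad
 [x+z] \leq \frac{1+\kappa^2}{2} \gamma, \quad
 [y+z] \leq \frac{1+\kappa}{2} \gamma . $$
\end{lem}

\begin{proof}
Let $\{ v_i \}$ lie in a separable weakly compact set
 and tend weakly to $0$ along an ultrafilter, and let $x' \in E$.
By metrizability, some weakly null sequence chosen from the $v_i$
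 realizes both limits $\lim_i \| x' \pm v_i \|$.
Thus $\lim_i \| x' - v_i \| \leq \kappa \lim_i \| x' + v_i \|$.
Using this for $z_{m,n}$ with $m$ fixed, we get the first inequality.
Using it for $y_m + z_{m,n}$ and the product ultrafilter, we get
 $[x-y-z] \leq \kappa \gamma$, and then $[x-y+z] \leq \kappa^2 \gamma$.
The last two inequalities follow by averaging.
The second is the weak lower semicontinuity of the norm.
\end{proof}

\section{Reduction to a Single Mapping}
\label{SC:reduction}

From now on, $\Omega$ is the group of $2$-adic integers
 and $\lambda$ is its Haar probability measure.
This measure space is isomorphic to $[0,1]$,
 and $\xi \mapsto \xi+1$ is an ergodic measure preserving transformation of it.
For $\xi \neq 0$, let $v(\xi)$ be the largest $k \geq 0$
 such that $2^k$ divides $\xi$.

Everything that follows depends on the next theorem.

\begin{thm}
\label{THM:reduction}
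Let $S$ be a left reversible semitopological semigroup,
 acting as a nonexpansive semigroup
 on a weakly compact convex subset $C$ of a Banach space $E$.
Suppose that $\FS = \varnothing$.
Then there are $s_0, s_1, \ldots \in S$ and
 a separable closed convex set $D \subset C$, invariant under all $T(s_k)$,
 such that the mapping
 $$ (Vx)(\xi) = T \big( s_{v(\xi+1)} \big) \, x(\xi+1) $$
 has no fixed point in the set $\cD$ of classes of
 measurable functions $\Omega \to D$.
For $1 \leq p < \infty$,
 the set $\cD$ is weakly compact and convex in $L_p(\Omega;E)$,
 and $V$ is nonexpansive on it.
\end{thm}

The elements $s_k$ are supplied by the following lemma.
Its proof combines the asymptotic radius argument used in \cite{Lim}
 with a minimal set for the backward dynamics.

\begin{lem}
\label{LEM:far}
Let $S$ and $C$ be as in Theorem \ref{THM:reduction}, and
 let $K$ be a minimal closed convex $\mathcal S$-invariant subset of $C$.
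Let $\delta < \frac12 \diam K$, let $B \subset K$ be finite, and let $s \in S$.
Then there is $u \in sS$ such that
 $\| T(u)x - y \| > \delta$ for all $x,y \in B$.
\end{lem}

\begin{proof}
Let $\beta S$ be the spectrum of the algebra of
 bounded continuous functions on $S$.
For $A \subset S$, let $\overline{A}$ be the closure of
 the image of $A$ in $\beta S$.
Left multiplication by $t \in S$ induces
 a continuous self-mapping $\pi \mapsto t\pi$ of $\beta S$,
 and $t \overline{A} = \overline{tA}$.
Call a nonempty closed set $M \subset \beta S$ {\it backward invariant}
 if $M \subset tM$ for every $t \in S$.

By left reversibility,
 the compact sets $\overline{rS}$, $r \in S$, are directed downward.
So their intersection $M_0$ is nonempty.
For $\pi \in M_0$ and $t \in S$, the compact sets
 $\{ \pi' \in \overline{rS} : t\pi' = \pi \}$
 are nonempty, because $\pi \in \overline{trS}$,
 and they are directed downward.
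Thus $M_0$ is backward invariant.
A similar compactness argument applies to chains,
 so Zorn's lemma gives a minimal backward invariant set $M \subset M_0$.

Fix $x \in K$.
For $y \in K$, let $h(\cdot,y)$ be the continuous function on $\beta S$
 induced by $u \mapsto \| T(u)x - y \|$.
Then $h(\pi,\cdot)$ is convex and $1$-Lipschitz, and
 \begin{equation}
 \label{EQ:h}
 h \big( t\pi, T(t)y \big) \leq h(\pi,y), \qquad
 \| y - y' \| \leq h(\pi,y) + h(\pi,y') .
 \end{equation}
Put $r(y) = \max_{\pi \in M} h(\pi,y)$.
Since $M \subset tM$, we have $r \big( T(t)y \big) \leq r(y)$.
The nonempty sublevel sets of $r$ are therefore closed, convex and invariant.
Hence $r$ has a constant value $\rho$ on $K$,
 and $\rho \geq \frac12 \diam K > \delta$ by \eqref{EQ:h}.

Choose $\rho' \in (\delta,\rho)$ and consider the closed set
 $$ M' = \{ \pi \in M : h(\pi,y) \geq \rho' \text{ for all } y \in K \} . $$
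If $M'$ were empty, compactness would give $y_1,\dots,y_m \in K$ such that
 $\min_i h(\pi,y_i) < \rho'$ for every $\pi \in M$.
Then
 $$ r \Big( \frac1m \sum_{i=1}^m y_i \Big)
 \leq \frac{(m-1)\rho + \rho'}{m} < \rho , $$
 which is impossible.
So $M'$ is nonempty.
If $\pi \in M'$ and $\pi = t\pi'$ with $\pi' \in M$,
 then $\pi' \in M'$ by \eqref{EQ:h}.
Thus $M'$ is backward invariant, and $M' = M$.

The set $M$ does not depend on $x$.
Therefore, at any point of $M$,
 the finitely many functions induced by
 $u \mapsto \| T(u)x - y \|$, $x,y \in B$, all exceed $\delta$.
Since $M \subset \overline{sS}$, the same holds at some $u \in sS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:reduction}]
By weak compactness,
 $C$ contains a minimal closed convex invariant set $K$.
It is not a singleton, so we can fix $\delta$ with
 $0 < \delta < \frac12 \diam K$.
We construct $s_k \in S$ and finite sets $A_k \subset K$ by induction.
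Throughout, we write
 $$ c_j = s_{v(1)} s_{v(2)} \cdots s_{v(j)} , $$
 where $c_0$ is the empty word and $T(c_0)$ is the identity.
Note that $c_j$ involves only $s_0,\dots,s_{k-1}$ if $j < 2^k$, and that
 \begin{equation}
 \label{EQ:words}
 c_{2^k} = c_{2^k-1} s_k, \qquad
 c_{2^k+r} = c_{2^k} c_r \quad (0 \leq r < 2^k) .
 \end{equation}

Let $A_0$ be a singleton.
Suppose that $A_k$ and $s_0,\dots,s_{k-1}$ have been chosen.
Apply Lemma \ref{LEM:far} to the finite set
 $\{ T(c_r)a : a \in A_k, \ 0 \leq r < 2^k \}$.
It gives $s_k \in S$ such that
 \begin{equation}
 \label{EQ:far}
 \| T(c_{2^k}) T(c_r) a' - T(c_r) a \| > \delta
 \qquad (a,a' \in A_k, \ 0 \leq r < 2^k) .
 \end{equation}
Put
 $$ A_{k+1} = \{ (a+a')/2 : a,a' \in A_k \}
 \cup \{ T(s_j)a : a \in A_k, \ j \leq k \} . $$
The sets $A_k$ increase.
The closure $D$ of their union is separable, convex
 and invariant under each $T(s_j)$.
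So $V$ maps $\cD$ into itself.
It is nonexpansive in each $L_p$-norm because translation preserves $\lambda$.
The weak compactness of $\cD$ was recalled in Section \ref{SC:preliminaries}.

Suppose that $Vx = x$.
The equation then holds pointwise on a set $\Omega_1$ of measure one
 with $\Omega_1 + 1 = \Omega_1$.
For large $k$,
 $$ \lambda \{ \xi : \dist ( x(\xi), A_k ) \geq \delta/2 \} < 1/4 . $$
The points $\xi = \xi_0 + r$ with $\xi_0 \in 2^{k+1}\Omega$
 and $0 \leq r < 2^k$ form a set of measure $1/2$.
Hence we can find such a point $\xi \in \Omega_1$ and $a,a' \in A_k$ with
 $$ \| x(\xi) - a \| < \delta/2, \qquad \| x(\xi+2^k) - a' \| < \delta/2 . $$
For $1 \leq j < 2^{k+1}$ we have $v(\xi_0+j) = v(j)$,
 and so $x(\xi_0) = T(c_j) x(\xi_0+j)$.
Taking $j = r$ and $j = 2^k+r$ and using \eqref{EQ:words}, we find
 $$ T(c_r) x(\xi) = x(\xi_0) = T(c_{2^k}) T(c_r) x(\xi+2^k) . $$
By nonexpansiveness, this contradicts \eqref{EQ:far}.
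\end{proof}

Since $L_p([0,1];L_p([0,1];E))$ is isometric to $L_p([0,1];E)$,
 Bruck's question has an affirmative answer for Bochner spaces.

\begin{cor}
\label{COR:Bochner}
Let $1 < p < \infty$, and
 suppose that $L_p([0,1];E)$ has the weak fixed point property.
Then every left reversible nonexpansive semigroup
 on a weakly compact convex subset of $E$, or of $L_p([0,1];E)$,
 has a common fixed point.
\end{cor}

\section{Diametral Arrays}
\label{SC:arrays}

In this section we assume that $\FS = \varnothing$,
 and we take $D$, $\cD \subset L_1(\Omega;E)$ and $V$
 from Theorem \ref{THM:reduction}.
For an $E$-valued function $x$, let $|x|$ be the function
 $\xi \mapsto \| x(\xi) \|$.
For a real function $g$, put $(\sigma g)(\xi) = g(\xi+1)$.
Thus
 $$ |Vx - Vy| \leq \sigma |x-y| \qquad (x,y \in \cD) . $$

We begin with a version of the lemma of Goebel \cite{Goebel}
 and Karlovitz \cite{Karlovitz}
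 in which the diameter is bounded pointwise.

\begin{lem}
\label{LEM:GK}
There are a closed convex $V$-invariant set $\cK \subset \cD$
 and a number $d > 0$ with the following properties:
\begin{enumerate}
\item $|x-y| \leq d$ almost everywhere for all $x,y \in \cK$;
\item if $x_n, y \in \cK$ and $\| Vx_n - x_n \|_1 \to 0$,
 then $\| x_n - y \|_1 \to d$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a subset of $\cD$ {\it admissible}
 if it is nonempty, closed, convex and $V$-invariant,
 and contains $1_B x + 1_{\Omega \setminus B} \, y$
 for all of its elements $x,y$ and all measurable $B$.
By weak compactness there is a minimal admissible set $\cK$.

Let $\varphi \colon \cK \to L_\infty(\Omega)$ be a nonnegative mapping,
 convex for the pointwise order, such that
 \begin{equation}
 \label{EQ:phi}
 | \varphi(x) - \varphi(y) | \leq |x-y|, \qquad
 \varphi(Vx) \leq \sigma \varphi(x) .
 \end{equation}
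We claim that $\varphi(x)$ is a constant function, independent of $x$.
The essential infimum of the family $\{ \varphi(x) : x \in \cK \}$
 has the form $\varphi_0 = \inf_j \varphi(x_j)$
 for a sequence $\{ x_j \}$ in $\cK$.
Then $\varphi_0 \leq \inf_j \varphi(Vx_j) \leq \sigma \varphi_0$.
The two outer functions have the same integral,
 so $\varphi_0$ is a constant $c$ by ergodicity.
Given $\varepsilon > 0$, partition $\Omega$ into measurable sets $B_j$
 on which $\varphi(x_j) \leq c + \varepsilon$.
The function $x = \sum_j 1_{B_j} x_j$ belongs to $\cK$,
 being a limit of finite splicings.
By \eqref{EQ:phi}, $\varphi(x) = \varphi(x_j)$ on $B_j$.
It follows that $\{ x \in \cK : \varphi(x) \leq c + \varepsilon \}$
 is nonempty, and hence admissible.
So this set is $\cK$, which proves the claim.

Let first $\varphi(y)$ be the essential supremum of the family
 $\{ |x-y| : x \in \cK \}$.
The set $\{ x \in \cK : |x - Vy| \leq \sigma \varphi(y) \}$
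 contains $V(\cK)$, so it is admissible and equals $\cK$.
Thus \eqref{EQ:phi} holds, and $\varphi(y)$ is a constant $d$ for all $y$.
This gives (i).
We have $d > 0$ because $V$ has no fixed point.

Suppose that (ii) fails.
Passing to a subsequence, we may assume that
 $\| x_n - y_0 \|_1 \leq d - \varepsilon$
 for some $y_0 \in \cK$ and $\varepsilon > 0$.
Along a fixed free ultrafilter,
 let $z \in \cK$ be the weak limit of $x_n$,
 and let $\psi(y)$ be the weak$^\ast$ limit of $|x_n - y|$ in $L_\infty$.
Since $|x_n - Vy| \leq |x_n - Vx_n| + \sigma |x_n - y|$,
 the claim applies to $\psi$.
Hence $\psi(y)$ is a constant $c \leq d - \varepsilon$ for all $y$.
For measurable $B$, weak lower semicontinuity gives
 $\int_B |z-y| \, d\lambda \leq c \, \lambda(B)$.
So $|z-y| \leq c$ for every $y \in \cK$,
 and $d = \varphi(z) \leq c$, which is absurd.
\end{proof}

After rescaling $C$, we assume that $d = 1$.
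For $x \in \cK$ and $n \in \N$, the contraction principle
 gives a unique $J_n x \in \cK$ with
 $$ J_n x = \frac1n x + \Big( 1 - \frac1n \Big) V J_n x . $$
From this equation,
 $\| V J_n x - J_n x \|_1 \leq 1/n$ and
 $\| J_n x - x \|_1 \leq (n-1) \| Vx - x \|_1$.
Therefore
 \begin{equation}
 \label{EQ:absorb}
 \| J_m J_n x - J_n x \|_1 \leq m/n .
 \end{equation}
Iterating
 $|J_n x - J_n y| \leq \frac1n |x-y| + (1-\frac1n) \sigma |J_n x - J_n y|$,
 we also get
 \begin{equation}
 \label{EQ:Markov}
 |J_n x - J_n y| \leq P_n |x-y|,
 \quad\text{where}\quad
 P_n = \frac1n \sum_{k=0}^\infty \Big( 1 - \frac1n \Big)^k \sigma^k .
 \end{equation}
The operator $P_n$ is positive and preserves constants and integrals.

Fix $z \in \cK$ and a countable set $\cY \subset \cK$ which contains $z$
 and is closed under rational convex combinations and under all $J_n$.
Choose a $D$-valued representative of each element of $\cY$.
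There is a set $\Omega_0$ of measure one, with $\Omega_0 + 1 = \Omega_0$,
 on which rational convex combinations of these functions
 are computed pointwise,
 and on which $|x-y| \leq 1$ and \eqref{EQ:Markov} hold
 for all $x,y \in \cY$ and $n \in \N$.
For $\xi \in \Omega_0$,
 let $K(\xi)$ be the closure of $\{ y(\xi) : y \in \cY \}$.
It is convex and weakly compact.

The next theorem takes the place of the Goebel--Karlovitz lemma
 in the space $E$ itself.

\begin{thm}
\label{THM:array}
For $n = (n_1,\dots,n_N) \in \N^N$,
 let $w_n \in J_{n_1}(\cY)$
 and let $h_n \colon \Omega \to [0,\infty)$ be measurable.
Suppose that
 $\limsup_{n_1} \cdots \limsup_{n_N} \int h_n \, d\lambda = 0$.
Then there are $\xi \in \Omega_0$ and free ultrafilters $\cU_1,\dots,\cU_N$
 such that
 $$ \Lim h_n(\xi) = 0
 \quad\text{and}\quad
 \Lim \| w_n(\xi) - y \| = 1 \ \text{ for all } y \in K(\xi) . $$
\end{thm}

\begin{proof}
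Write $\cY = \{ y_1, y_2, \dots \}$.
By Lemma \ref{LEM:GK}, for each $j$,
 $$ \lim_{l \to \infty} \ \sup_{x \in \cK}
 \int \big( 1 - |J_l x - y_j| \big)^+ d\lambda = 0 . $$
So Lemma \ref{LEM:selection} applies to
 $$ g_n = \min \Big\{ 1, \
 h_n + \sum_{j=1}^\infty 2^{-j} \big( 1 - |w_n - y_j| \big)^+ \Big\} . $$
It yields the assertion for the points $y = y_j(\xi)$,
 and these are dense in $K(\xi)$.
\end{proof}

\section{Fixed Point Theorems}
\label{SC:fixed}

In the three theorems of this section,
 $S$ is a left reversible semitopological semigroup,
 acting as a nonexpansive semigroup
 on a weakly compact convex subset $C$ of $E$.
In each proof we suppose that $\FS = \varnothing$
 and use the notation of Section \ref{SC:arrays}.

The first proof builds an approximate fixed point
 which depends only slightly on each of $N$ parameters.
Compositions of resolvents were used, in a different way,
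 in \cite{Barroso,OpenAI}.
The passage to iterated weak limits follows
 the concentration argument of Kalton and Randrianarivony \cite{KR}.

\begin{thm}
\label{THM:Szlenk}
Suppose that $s_{1/4}^j(B_{E^\ast}) = \varnothing$ for some $j \in \N$,
 as is the case when $\Sz(E) \leq \omega$.
Then $\FS \neq \varnothing$.
\end{thm}

\begin{proof}
Fix $N \in \N$ and put $\tau_k = 1/(N-k+1)$ for $1 \leq k \leq N$.
For $n \in \N^N$ define self-mappings of $\cY$ by
 $$ G_k x = J_{n_k} \big( \tau_k z + (1-\tau_k) x \big) , $$
 and put
 $$ w_n = G_1 G_2 \cdots G_N z, \qquad
 w_n^{(k)} = G_1 \cdots G_{k-1} G_{k+1} \cdots G_N z . $$
The function $w_n^{(k)}$ does not depend on $n_k$.

Let $k < N$ and $x = G_{k+1} \cdots G_N z$.
By \eqref{EQ:Markov}, $|G_k x - x| \leq \tau_k + |J_{n_k} x - x|$.
Since $\tau_k \prod_{i<k} (1-\tau_i) = 1/N$,
 repeated use of \eqref{EQ:Markov} gives
 $$ |w_n - w_n^{(k)}|
 \leq \frac1N + P_{n_1} \cdots P_{n_{k-1}} |J_{n_k} x - x| . $$
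By \eqref{EQ:absorb}, the last term has integral at most $n_k/n_{k+1}$.
For $k = N$ we have $|G_N z - z| \leq 1 = \tau_N$,
 and so $|w_n - w_n^{(N)}| \leq 1/N$.
Thus Theorem \ref{THM:array} applies with
 $$ h_n = \sum_{k=1}^N \big( |w_n - w_n^{(k)}| - 1/N \big)^+ . $$
Let $\xi$ and $\cU_1,\dots,\cU_N$ be given by that theorem.

For $0 \leq k \leq N$ put
 $$ M_k = \wlim_{n_{k+1} \to \cU_{k+1}} \cdots \wlim_{n_N \to \cU_N} w_n(\xi) . $$
This vector depends only on $n_1,\dots,n_k$.
We have $M_N = w_n(\xi)$ and $M_0 \in K(\xi)$, so
 \begin{equation}
 \label{EQ:one}
 \Lim \| M_N - M_0 \| = 1 .
 \end{equation}
The difference $d_k = M_k - M_{k-1}$ tends weakly to $0$ as $n_k \to \cU_k$.
Let $M_k'$ be defined like $M_k$, with $w_n^{(k)}$ in place of $w_n$.
It does not depend on $n_k$.
By weak lower semicontinuity,
 both $\Lim \| M_k - M_k' \|$ and $\Lim \| M_{k-1} - M_k' \|$ are at most
 $\Lim \| w_n(\xi) - w_n^{(k)}(\xi) \| \leq 1/N$.
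Hence
 \begin{equation}
 \label{EQ:small}
 \Lim \| d_k \| \leq 2/N .
 \end{equation}

For each $n$ choose $f_N \in B_{E^\ast}$
 with $f_N(M_N - M_0) = \| M_N - M_0 \|$.
Define $f_{k-1}$ as the weak$^\ast$ limit of $f_k$ as $n_k \to \cU_k$,
 and put $\delta_k = \Lim \| f_k - f_{k-1} \|$.
Since $d_k$ depends only on $n_1,\dots,n_k$ and $\Lim f_{k-1}(d_k) = 0$,
 \eqref{EQ:small} gives
 $$ \Lim f_N(d_k) = \Lim f_k(d_k) = \Lim (f_k - f_{k-1})(d_k)
 \leq \frac2N \min \{ 1, \delta_k \} . $$
Put $I = \{ k : \delta_k > 1/4 \}$.
Summing over $k$ and using \eqref{EQ:one}, we get
 $N/2 \leq \# I + (N - \# I)/4$, that is, $\# I \geq N/3$.

Let $j_k = \# \{ i \in I : i > k \}$ and $L_k = s_{1/4}^{j_k}(B_{E^\ast})$.
We show by downward induction that $f_k \in L_k$
 for almost all $(n_1,\dots,n_k)$.
This is clear for $k = N$.
If it holds for $k$, then $f_{k-1} \in L_k$
 for almost all $(n_1,\dots,n_{k-1})$, since $L_k$ is weak$^\ast$ closed.
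This settles the case $k \notin I$.
If $k \in I$, then for almost all $(n_1,\dots,n_{k-1})$
 the functional $f_{k-1}$ is a weak$^\ast$ limit of elements of $L_k$
 at distance greater than $1/4$ from it.
So $f_{k-1} \in s_{1/4}(L_k) = L_{k-1}$.

We conclude that $f_0 \in s_{1/4}^{\# I}(B_{E^\ast})$.
For $N = 3j$ this contradicts the hypothesis.
\end{proof}

The second proof adapts the three-ball argument of Lin \cite{Lin}.
Iterated weak limits replace his basis projections.

\begin{thm}
\label{THM:WORTH}
If $\kappa(E) \leq 5/4$, then $\FS \neq \varnothing$.
\end{thm}

\begin{proof}
Put $\kappa = \kappa(E)$ and $u_n = J_n z$.
By \eqref{EQ:absorb}, Theorem \ref{THM:array} applies with $N = 3$ and
 $$ w_{l,m,n} = J_l \Big( \frac{u_m + u_n}{2} \Big), \qquad
 h_{l,m,n} = |J_l u_m - u_m| + |J_l u_n - u_n| . $$
It gives $\xi$, $\cU_1$, $\cU_2$ and $\cU_3$.
We write $[\,\cdot\,] = \lim_{m \to \cU_2} \lim_{n \to \cU_3} \| \cdot \|$.
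For $k \geq 0$, let $a^k$ and $b^k$ be the weak limits of the sequence
 $\{ u_j(\xi+k) \}_j$ along $\cU_2$ and $\cU_3$, respectively, and put
 $$ \tilde a^k_m = u_m(\xi+k) - a^k, \qquad
 \tilde b^k_n = u_n(\xi+k) - b^k . $$
Since $[(a^k - b^k) + \tilde a^k - \tilde b^k] \leq 1$,
 Lemma \ref{LEM:signs} gives
 \begin{equation}
 \label{EQ:sum}
 [\tilde a^k + \tilde b^k] \leq \kappa \, [\tilde a^k - \tilde b^k]
 \leq \frac{\kappa(1+\kappa)}{2} .
 \end{equation}

Fix $l$, write $w = w_{l,m,n}(\xi)$, and put
 $\eta_l = \lim_{m \to \cU_2} \lim_{n \to \cU_3} h_{l,m,n}(\xi)$.
Let $w_m'$ be the weak limit of $w$ as $n \to \cU_3$,
 and let $\bar w$ be the weak limit of $w_m'$ as $m \to \cU_2$.
Then
 $$ w = \bar w + e_m + e'_{m,n},
 \quad\text{where}\quad e_m = w_m' - \bar w, \quad e'_{m,n} = w - w_m' . $$
By \eqref{EQ:Markov},
 both $[w - u_m(\xi)]$ and $[w - u_n(\xi)]$ are at most $1/2 + \eta_l$.
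We apply Lemma \ref{LEM:signs} to the decompositions
 \begin{align*}
 w - u_m(\xi) &= (\bar w - a^0) + (e - \tilde a^0) + e', \\*
 w - u_n(\xi) &= (\bar w - b^0) + e + (e' - \tilde b^0) ,
 \end{align*}
 and obtain
 \begin{equation}
 \label{EQ:two}
 [\bar w - a^0 + e'] \leq \frac{1+\kappa^2}{2} \Big( \frac12 + \eta_l \Big),
 \qquad
 [\bar w - b^0 + e] \leq \frac12 + \eta_l .
 \end{equation}

Put $p_k = \frac1l (1-\frac1l)^k$.
For $y \in \cY$, Lemma \ref{LEM:signs} and \eqref{EQ:Markov} give
 \begin{align*}
 [e + e']
 &\leq \frac{1+\kappa}{2} \big[ w - (J_l y)(\xi) \big] \\*
 &\leq \frac{1+\kappa}{2} \sum_{k=0}^\infty p_k
 \Big[ \frac{u_m(\xi+k) + u_n(\xi+k)}{2} - y(\xi+k) \Big] ,
 \end{align*}
 and every bracket in the sum is at most $1$.
Given $k_0$, Mazur's theorem in $E^{k_0+1}$ provides
 rational convex combinations $y$ of the $u_j$ for which
 $y(\xi+k)$ is arbitrarily close to $(a^k+b^k)/2$ for all $k \leq k_0$.
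Letting $k_0 \to \infty$ and using \eqref{EQ:sum}, we get
 \begin{equation}
 \label{EQ:three}
 [e + e'] \leq \frac{\kappa(1+\kappa)^2}{8} .
 \end{equation}

The point $c = (a^0+b^0)/2$ belongs to $K(\xi)$ and does not depend on $l$.
Moreover,
 $$ 2(w - c) = (\bar w - a^0 + e') + (\bar w - b^0 + e) + (e + e') . $$
As $l \to \cU_1$, we have $[w-c] \to 1$ and $\eta_l \to 0$.
Hence \eqref{EQ:two} and \eqref{EQ:three} imply
 $$ 2 \leq \frac{1+\kappa^2}{4} + \frac12 + \frac{\kappa(1+\kappa)^2}{8} . $$
For $\kappa \leq 5/4$ the right side is at most $989/512 < 2$,
 a contradiction.
\end{proof}

Theorem \ref{THM:array} also makes the argument of \cite{DB,GF}
 available for semigroups.

\begin{thm}
\label{THM:DB}
If $R(\alpha,E) < 1+\alpha$ for some $\alpha > 0$,
 then $\FS \neq \varnothing$.
\end{thm}

\begin{proof}
By continuity we may take $\alpha$ rational.
Put $t = 1/(1+\alpha)$ and $u_n = J_n z$.
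Apply Theorem \ref{THM:array} with $N = 2$ and
 $$ w_{l,n} = J_l \big( (1-t) z + t u_n \big), \qquad
 h_{l,n} = |J_l u_n - u_n| . $$
Let $b$ and $\bar w_l$ be the weak limits of $u_n(\xi)$ and $w_{l,n}(\xi)$
 as $n \to \cU_2$, and let $\eta_l = \lim_{n \to \cU_2} h_{l,n}(\xi)$.
By \eqref{EQ:Markov},
 $$ \| w_{l,n}(\xi) - u_n(\xi) \| \leq 1 - t + h_{l,n}(\xi), \qquad
 \| w_{l,n}(\xi) - w_{l,n'}(\xi) \| \leq t . $$
So $\| \bar w_l - b \| \leq t\alpha + \eta_l$,
 and the vectors $x_n = ( w_{l,n}(\xi) - \bar w_l )/t$
 have norms and mutual distances at most $1$.
Some subsequence of $\{ x_n \}$ is weakly null and realizes the limit
 of $\| w_{l,n}(\xi) - b \|$ along $\cU_2$.
Therefore
 $$ \lim_{n \to \cU_2} \| w_{l,n}(\xi) - b \|
 \leq t R(\alpha,E) + \eta_l . $$
Since $b \in K(\xi)$, letting $l \to \cU_1$ gives
 $R(\alpha,E) \geq 1+\alpha$, contrary to the hypothesis.
\end{proof}

\section{Nonexpansive Retraction}
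\label{SC:retraction}

The passage from fixed points to a retraction is due to
 Bruck \cite{Bruck73,Bruck74},
 and the final composition with $T_\mu$ is the one used in \cite{Suzuki}.
We include the short argument,
 which completes the proof of Theorem \ref{THM:main}.

\begin{thm}
\label{THM:retraction}
Under the hypotheses of Theorem \ref{THM:main},
 there is a nonexpansive retraction $Q$ from $C$ onto $\FS$
 which leaves invariant every closed convex $\mathcal S$-invariant subset
 of $C$.
If the bounded continuous functions on $S$ admit a right invariant mean,
 then $Q$ can be chosen so that also
 $Q \circ T(t) = T(t) \circ Q = Q$ for every $t \in S$.
\end{thm}

\begin{proof}
By Corollary \ref{COR:Bochner} and Theorems \ref{THM:Szlenk}--\ref{THM:DB},
 every closed convex invariant subset of $C$ meets $\FS$.
Let $\cN$ be the set of nonexpansive self-mappings of $C$
 which leave all these subsets invariant.
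It is a convex semigroup containing every $T(t)$,
 and its elements fix each point of $\FS$.
In the topology of pointwise weak convergence,
 $\cN$ is compact and right multiplications are continuous.

Choose $Q$ in a minimal closed left ideal $L$ of $\cN$, and let $x \in C$.
The set $\{ WQx : W \in \cN \}$ is weakly compact, convex and invariant.
So $WQx \in \FS$ for some $W \in \cN$.
By minimality $\cN WQ = L$, and thus $Q = W'WQ$ for some $W' \in \cN$.
Hence $Qx = WQx \in \FS$, and $Q$ is the required retraction.

For a right invariant mean $\mu$, define $T_\mu$ by
 $f(T_\mu x) = \mu_t \big( f(T(t)x) \big)$ for $f \in E^\ast$.
Then $T_\mu \in \cN$ and $T_\mu \circ T(s) = T_\mu$ for all $s \in S$.
So $Q \circ T_\mu$ has all the stated properties.
\end{proof}

\section{$S = \N$}
\label{SC:S=N}

Applied to the iterates of one mapping,
 Theorems \ref{THM:WORTH} and \ref{THM:Szlenk} read as follows.

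\begin{cor}
\label{COR:WORTH}
Every Banach space with property WORTH has the weak fixed point property.
So does every space whose Banach--Mazur distance
 from such a space is at most $5/4$.
\end{cor}

\begin{proof}
An isomorphism of distortion $r$ changes $\kappa$ by a factor of at most $r$.
\end{proof}

\begin{cor}
\label{COR:Szlenk}
Every Banach space with $\Sz(E) \leq \omega$
 has the weak fixed point property.
This applies to every space isomorphic to a subspace of
 $c_0(\ell_p)$, $1 < p < \infty$,
 or of the space of compact operators on $\ell_2$.
\end{cor}

Barroso \cite{Barroso} obtained the case of $c_0(\ell_p)$
 for $p > (3+\sqrt5)/2$.

\begin{rem}
For one mapping no measure theory is needed.
We may take $\Omega$ to be a point and $\cK$ a minimal invariant set.
The proof of Theorem \ref{THM:Szlenk} then gives a short proof,
 independent of \cite{OpenAI},
 that superreflexive spaces have the fixed point property.
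\end{rem}

\section{Groups}
\label{SC:groups}

Every group is left reversible.
We therefore obtain the conclusion of the Brodski\u{\i}--Mil'man theorem
 \cite{BM} without normal structure.

\begin{cor}
\label{COR:groups}
Suppose that $E$ satisfies one of the conditions {\rm (i)--(iv)}
 of Theorem \ref{THM:main}.
For example, $E$ may have a $1$-unconditional basis
 or be isomorphic to $c_0$.
Then every weakly compact convex set $C \subset E$ contains a point
 which is fixed by all isometries of $C$ onto itself, affine or not.
\end{cor}

\begin{rem}
\label{REM:open}
We do not know whether the weak fixed point property of $E$ alone
 suffices in Theorem \ref{THM:main}.
By Theorem \ref{THM:reduction},
 a counterexample would be a space $E$ with this property
 such that $L_p([0,1];E)$ fails it for every $p \in (1,\infty)$.
\end{rem}

\end{document}
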